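# Cushioned Refinements of Directed Covers and Metacompactness in a Space of Increasing Sequences

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We prove that every directed open cover of the space of strictly increasing sequences of countable ordinals has a cushioned refinement (Theorem 6.2). We also show that this space is not weakly submetacompact (Theorem 7.2). Consequently, Katuta's problems on characterizing metacompactness and submetacompactness by cushioned and σ-cushioned refinements both have negative answers in ZFC. The space is zero-dimensional and Čech-complete, and it has a point-countable base.

AMS 2020 Subject Classification: Primary 54D20, Secondary 54B10, 54G20, 03E05.

## 1. Introduction.

Michael proved in [16] that a regular space is paracompact if each of its open covers has a *closure-preserving closed* refinement, and in [17] that *cushioned* refinements suffice. Subparacompactness behaves in the same way. It is characterized both by σ-closure-preserving closed refinements (Burke [2]) and by σ-cushioned refinements (Junnila [10]). In these theorems, nothing is lost in passing from the closure-preserving condition to the weaker cushioned one.

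Two further covering properties appear when only *directed* covers are tested. By theorems of Junnila ([11], [10]), a space is metacompact if and only if every directed open cover has a closure-preserving closed refinement. It is submetacompact if and only if every directed open cover has a σ-closure-preserving closed refinement. The corresponding questions for cushioned refinements were raised by Katuta [14] in 1975 (see also [10], [12]):

1) *Is a space metacompact if every directed open cover has a cushioned refinement?*

2) *Is a space submetacompact if every directed open cover has a σ-cushioned refinement?*

Positive answers are known under hypotheses of orthocompactness type (Jiang [9]; see also Yajima [21]). A related positive result, due to Katuta [13] and to Potoczny and Junnila [19], states that a space with a closure-preserving closed cover by compact sets is metacompact. To our knowledge, both questions have remained open in general.

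We answer them with a single example, the subspace
$$X=\{x\in\omega_1^{\omega}: x_0<x_1<x_2<\cdots\}$$
of the countable power of $\omega_1$, where $\omega_1$ has its order topology. Subspaces of this power were used as counterexamples by Kemoto and Smith [15]. The first non-developable Čech-complete space with a point-countable base was given by Davis [4]. The new feature of $X$ is the behaviour of its directed covers.

Both halves of the proof rest on a dichotomy for families of open sets (Lemma 4.1). It shows that an open cover is easy to control at sequences whose first few terms lie in a suitable club. The remaining sequences are handled by induction over the Noetherian tree of basic sets not yet contained in a member of the cover. This technique is due to Pelant [18], and it was applied to countable products by Hohti, Hušek and Pelant [8, Section 6]. Interlacing sequences of ordinals, which we use in Section 7, are familiar from Fleissner's work on normal Moore spaces [5].

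Our main results are the following.

**Theorem A (Theorem 6.2):** *Every directed open cover of $X$ has a cushioned refinement.*

**Theorem B (Theorem 7.2):** *The space $X$ is not weakly submetacompact. In particular, it is neither metacompact nor submetacompact.*

## 2. Preliminaries.

All spaces are $T_1$, and ordinals carry the order topology. Our general reference for covering properties is [3]. A *club* is a closed unbounded subset of $\omega_1$. Countably many clubs intersect in a club. Given countably many functions from finite sequences of countable ordinals into $\omega_1$, the countable limit ordinals closed under all of them form a club.

**Covering properties.** A cover is *directed* if the union of any two of its members is contained in a member. The *order* of a point in a family $\mathcal W$ is the number of members of $\mathcal W$ containing it.

A space is *weakly submetacompact*, or weakly θ-refinable [1], if every open cover has an open refinement $\bigcup_{n\in\omega}\mathcal W_n$ such that each point has finite positive order in some $\mathcal W_n$. It is *submetacompact* if, in addition, each $\mathcal W_n$ can be chosen to be a cover. It is *metacompact* if every open cover has a point-finite open refinement. Thus metacompact spaces are submetacompact, and submetacompact spaces are weakly submetacompact.

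**Cushioned refinements.** A family $\mathcal F$ is *cushioned* in a family $\mathcal U$ if there is a map $F\mapsto U(F)\in\mathcal U$ such that
$$\overline{\bigcup\mathcal F'}\subset\bigcup\{U(F):F\in\mathcal F'\}\qquad\text{for every }\mathcal F'\subset\mathcal F .$$
A *cushioned refinement* of $\mathcal U$ is a cover which is cushioned in $\mathcal U$. A *σ-cushioned refinement* is a cover which is a countable union of families cushioned in $\mathcal U$.

A *neighbourhood assignment* $V$ associates with each point $w$ an open set $V(w)\ni w$. We write
$$V^{-1}(y)=\{w: y\in V(w)\}.$$
The following reformulation is standard.

**Lemma 2.1:** *A cover $\mathcal U$ of a space $Y$ has a cushioned refinement if and only if there is a neighbourhood assignment $V$ such that each $V^{-1}(y)$ is contained in a member of $\mathcal U$.*

**Proof.** Given $V$, choose $U(y)\in\mathcal U$ containing $V^{-1}(y)$. If $w\in\overline A$, there is $y\in A\cap V(w)$, and then $w\in U(y)$. Hence the singletons form a cushioned refinement.

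Conversely, let $\mathcal F$ be a cushioned refinement. For each $y$, choose $F_y\in\mathcal F$ containing $y$, and put $U(y)=U(F_y)$. The closure of $\{y:w\notin U(y)\}$ does not contain $w$. Let $V(w)$ be the complement of this closure. Then $V^{-1}(y)\subset U(y)$. □

**Noetherian trees.** Let $T$ be the tree of all finite strictly increasing sequences of countable ordinals, ordered by extension. The length of $r\in T$ is denoted by $|r|$, and concatenation by ${}^\frown$. A set $S\subset T$ closed under initial segments is *Noetherian* if it has no infinite chain.

Such a set supports the following induction. Suppose that a statement holds at each $r\in T\setminus S$, and that it holds at $r\in S$ whenever it holds at all proper extensions of $r$. Then it holds throughout $T$, since otherwise the nodes at which it fails would contain an infinite chain in $S$.

## 3. The space of increasing sequences.

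From now on, $X$ denotes the space defined in the Introduction.

**Proposition 3.1:** *The space $X$ is zero-dimensional, Tychonoff and Čech-complete. It has a point-countable base of cardinality $\aleph_1$.*

**Proof.** A strictly increasing sequence in $\omega_1+1$ cannot take the value $\omega_1$. Hence $X$ is the intersection of the open sets $\{x:x_j<x_{j+1}\}$, $j\in\omega$, in the compact zero-dimensional space $(\omega_1+1)^\omega$. This proves the first assertion.

Consider the open sets
$$\{x\in X: a_j\le x_j\le b_j<x_{j+1}\text{ for all }j<l\},$$
where $l\in\omega$, the $a_j,b_j$ are countable ordinals, and each $a_j$ is zero or a successor. They form a base, since for a neighbourhood of $w$ we may take $b_j=w_j$. If $x$ belongs to such a set, then all its parameters $a_j,b_j$ are below $x_l$. Thus $x$ belongs to only countably many of them. □

For $r\in T$, let $[r]$ be the set of points of $X$ extending $r$. These sets need not be open, but every neighbourhood of a point $x$ contains $[x\restriction m]$ for all large $m$.

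**Definition 3.2:** *Let $r\in T$ and $l\ge m=|r|$. A box of length $l$ over $r$ is a set*
$$\{x\in[r]: a_j\le x_j\le b_j\text{ for }m\le j<l\},$$
*where*
$$a_m\le b_m<a_{m+1}\le b_{m+1}<\cdots<a_{l-1}\le b_{l-1}$$
*are countable ordinals greater than all terms of $r$. It is a $C$-box if all the lower endpoints $a_j$ belong to the set $C\subset\omega_1$.*

For $l=m$, the only box is $[r]$ itself.

## 4. The box lemma.

The following dichotomy will be applied to directed covers in Section 6, and to arbitrary open families in Section 7.

**Lemma 4.1:** *Let $\mathcal W$ be a family of open subsets of $X$, and let $r\in T$. There is a club $C$ for which one of the following holds:*

*(i) no $x\in[r]$ with $x_j\in C$ for all $j\ge|r|$ belongs to $\bigcup\mathcal W$;*

*(ii) for some $l\ge|r|$, every $C$-box of length $l$ over $r$ is contained in a member of $\mathcal W$.*

*If $\mathcal W$ covers $X$, then (ii) holds.*

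**Proof.** Put $m=|r|$. For $l\ge m$, consider the following game $\Gamma_l$. In rounds $j=m,\dots,l-1$, Player I chooses a countable ordinal $a_j$ greater than the terms of $r$ and all earlier moves. Player II then chooses a countable ordinal $b_j\ge a_j$. Player I wins if the resulting box is contained in a member of $\mathcal W$.

The game has finite length, so one of the players has a winning strategy $\sigma_l$. Let $C$ be the club of limit ordinals $\delta$ which exceed the terms of $r$ and are closed under all the $\sigma_l$. Thus, at a position whose moves are all below $\delta$, the move prescribed by $\sigma_l$ is also below $\delta$.

Suppose first that $\sigma_l$ is a strategy of Player I for some $l$. Take a $C$-box of length $l$ over $r$, with endpoints $a_j,b_j$. Let Player I follow $\sigma_l$, and let Player II play the ordinals $b_j$. All moves before round $j$ are below $a_j\in C$, so Player I chooses some $a_j'<a_j$. In particular, the answer $b_j$ is legal. The box produced by this play contains the given box, and it lies in a member of $\mathcal W$. Hence (ii) holds.

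Suppose now that every $\sigma_l$ is a strategy of Player II. Assume that $x\in[r]$ has $x_j\in C$ for all $j\ge m$, and that $x\in W\in\mathcal W$. These $x_j$ are limit ordinals. So there are $l\ge m$ and ordinals $a_j<x_j$, $m\le j<l$, each greater than the terms of $x\restriction j$, such that
$$\{z\in[r]:a_j\le z_j\le x_j\text{ for }m\le j<l\}\subset W.$$
Let Player I play the $a_j$ against $\sigma_l$. Inductively, the answer in round $j$ satisfies $b_j<x_j$, because $x_j\in C$. Hence the next move $a_{j+1}$ is legal. The resulting box lies in $W$, so Player I wins, a contradiction. Hence (i) holds.

The last assertion follows because there are points $x\in[r]$ with $x_j\in C$ for all $j\ge m$. □

## 5. A sequence of neighbourhood assignments.

For each countable limit ordinal $\delta$, fix a cofinal set $L_\delta\subset\delta$ of order type $\omega$. For $\delta=\beta+1$, put $L_\delta=\{\beta\}$. For $\alpha<\delta$, define
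$$\lambda(\alpha,\delta)=\min\{\beta\in L_\delta:\beta\ge\alpha\}.$$
This is the first step of Todorčević's walk from $\delta$ to $\alpha$ [20]. We have $\alpha\le\lambda(\alpha,\delta)<\delta$, and the function $\lambda(\cdot,\delta)$ is locally constant on $\delta$.

For $w\in X$ and $n\in\omega$, let $N_n(w)$ be the set of all $y\in X$ such that, for every $j<n$,
$$y_j\le w_j<y_{j+1}\qquad\text{and}\qquad \lambda(y_j,w_{j+1})=\lambda(w_j,w_{j+1}).$$
Each $N_n(w)$ is an open neighbourhood of $w$, and $N_{n+1}(w)\subset N_n(w)$. If $w\in N_n^{-1}(y)$ and $j<n$, then
$$y_j\le w_j<y_{j+1},\qquad\text{and}\qquad w_{j+1}=y_{j+1}\ \Longrightarrow\ w_j\le\lambda(y_j,y_{j+1}).\tag{$*$}$$
We need two consequences of $(*)$. The first concerns large values of $n$.

**Lemma 5.1:** *For each $y\in X$ there is a compact set $Q(y)\subset X$ such that every open $U\supset Q(y)$ contains $N_n^{-1}(y)$ for some $n$.*

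**Proof.** Let $Q(y)$ consist of all $u\in\prod_{j\in\omega}[y_j,y_{j+1}]$ such that, for every $j$,
$$u_{j+1}>y_{j+1}\qquad\text{or}\qquad u_j\le\lambda(y_j,y_{j+1}).$$
Each of these conditions defines a clopen subset of the compact product, so $Q(y)$ is compact. Each of the two alternatives implies $u_j<u_{j+1}$, so $Q(y)\subset X$.

Let $U\supset Q(y)$ be open. Cover $Q(y)$ by finitely many basic open subsets of $U$, and choose $n$ so that all of them depend only on coordinates below $n$. Given $w\in N_n^{-1}(y)$, put $u_j=w_j$ for $j<n$ and $u_j=y_{j+1}$ for $j\ge n$.

We check that $u\in Q(y)$. By $(*)$, we have $u_j\in[y_j,y_{j+1}]$ for all $j$, and the required alternative holds when $j+1<n$. When $j+1\ge n$, we have $u_{j+1}=y_{j+2}>y_{j+1}$. Thus $u\in Q(y)$. Since $w\restriction n=u\restriction n$, it follows that $w\in U$. □

The second consequence relates the sets $N_l^{-1}(y)$ to boxes.

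**Lemma 5.2:** *Let $y\in X$, $r\in T$, $l\ge|r|$ and $C\subset\omega_1$. The set*
$$\{w\in[r]\cap N_l^{-1}(y): w_j\in C\text{ for }|r|\le j<l\}$$
*is covered by finitely many $C$-boxes of length $l$ over $r$.*

**Proof.** Divide this set into finitely many parts according to the value of $\{j<l:w_j=y_j\}$. Let $P$ be a non-empty part. For $|r|\le j<l$, put
$$a_j=\min\{w_j:w\in P\},\qquad b_j=\sup\{w_j:w\in P\}.$$
Then $a_j\in C$, the ordinal $a_j$ exceeds the terms of $r$, and $a_j\le b_j\le y_{j+1}$.

It remains to check that $b_j<a_{j+1}$ when $j+1<l$. By $(*)$ and the choice of the partition, there are two cases. If $w_{j+1}>y_{j+1}$ throughout $P$, then $b_j\le y_{j+1}<a_{j+1}$. If $w_{j+1}=y_{j+1}$ throughout $P$, then $(*)$ gives
$$b_j\le\lambda(y_j,y_{j+1})<y_{j+1}=a_{j+1}.$$
Thus these endpoints define a $C$-box containing $P$. □

## 6. Cushioned refinements of directed covers.

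Fix a directed open cover $\mathcal U$ of $X$. Call a set *small* if it is contained in a member of $\mathcal U$. Finite unions of small sets are small, and compact sets are small.

We will attach to each point $w$ an integer $n(w)$ and a neighbourhood contained in $N_{n(w)}(w)$. Lemma 5.1 will take care of the points whose integers are large. The next proposition takes care of the others.

**Proposition 6.1:** *For every $r\in T$, one can assign to each $w\in[r]$ an open neighbourhood $V_r(w)$ of $w$ in $X$ and an integer $n_r(w)\in\omega$ so that the set*
$$A_r(y,n)=\{w\in[r]:y\in V_r(w)\text{ and }n_r(w)\le n\}$$
*is small for all $y\in X$ and $n\in\omega$.*

**Proof.** Let $S$ be the set of $r\in T$ for which $[r]$ is not small. It is closed under initial segments. The union of an infinite chain in $S$ would be a point $x\in X$ with $x\restriction m\in S$ for all $m$. This is impossible, since a member of $\mathcal U$ containing $x$ contains some $[x\restriction m]$. Hence $S$ is Noetherian, and we argue by induction over $S$.

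For $r\notin S$, put $V_r(w)=X$ and $n_r(w)=0$.

Let $r\in S$, and suppose that $V_s$ and $n_s$ have been obtained for all proper extensions $s$ of $r$. By Lemma 4.1, there are a club $C$ and $l\ge|r|$ such that every $C$-box of length $l$ over $r$ is small.

Call the convex components of $\omega_1\setminus C$ the *gaps*. Each gap $J$ is open because $C$ is closed, and bounded because $C$ is unbounded. Hence only countably many $s\in T$ have their last term in $J$. Fix an injection $e_J$ from the set of these sequences into $\omega$.

We distinguish two kinds of points $w\in[r]$.

1) If $w_j\in C$ whenever $|r|\le j<l$, put
$$V_r(w)=N_l(w),\qquad n_r(w)=0.$$

2) Otherwise, let $j$ be the least index with $|r|\le j<l$ and $w_j\notin C$. Let $J$ be the gap containing $w_j$, and let $s=w\restriction(j+1)$. This is a proper extension of $r$. Put
$$V_r(w)=V_s(w)\cap\{z\in X:z_j\in J\},\qquad n_r(w)=\max\{n_s(w),e_J(s)\}.$$

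In both cases $V_r(w)$ is an open neighbourhood of $w$.

Fix $y$ and $n$. By Lemma 5.2, the points of the first kind in $A_r(y,n)$ lie in finitely many $C$-boxes of length $l$ over $r$. They therefore form a small set.

Let $w\in A_r(y,n)$ be of the second kind, with associated $j$, $J$ and $s$. There are finitely many possibilities for $j$, since $j<l$. Once $j$ is given, $J$ is determined, since $y_j\in J$. Once $J$ is given, there are finitely many possibilities for $s$, since $e_J(s)\le n$. Moreover, $w\in A_s(y,n)$. Thus the points of the second kind in $A_r(y,n)$ lie in finitely many sets $A_s(y,n)$, each of which is small by the inductive hypothesis.

It follows that $A_r(y,n)$ is small. □

**Theorem 6.2:** *Every directed open cover of $X$ has a cushioned refinement.*

**Proof.** Apply Proposition 6.1 to the empty sequence, write $n(w)=n_\emptyset(w)$, and define
$$V(w)=V_\emptyset(w)\cap N_{n(w)}(w).$$
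Let $y\in X$. The compact set $Q(y)$ lies in some $U\in\mathcal U$. By Lemma 5.1, there is $n$ with $N_n^{-1}(y)\subset U$.

Let $w\in V^{-1}(y)$. If $n(w)\ge n$, then $y\in N_n(w)$, and so $w\in U$. Otherwise $w\in A_\emptyset(y,n)$. Hence
$$V^{-1}(y)\subset U\cup A_\emptyset(y,n),$$
and $V^{-1}(y)$ is small. The theorem follows from Lemma 2.1. □

## 7. Points of infinite order.

We now consider the increasing open cover $\mathcal O=\{O_\alpha:\alpha<\omega_1\}$ of $X$, where
$$O_\alpha=\{x\in X:x_0\le\alpha\}.$$

**Lemma 7.1:** *Let $\mathcal W$ be a family of open sets, each contained in a member of $\mathcal O$. There is a club $D$ such that every $y\in X$ with all its terms in $D$ has order zero or infinite order in $\mathcal W$.*

**Proof.** Apply Lemma 4.1 with $r=\emptyset$. In case (i), take $D=C$. So assume that every $C$-box of length $l$ over $\emptyset$ lies in a member of $\mathcal W$. Here $l\ge1$, since no member of $\mathcal W$ equals $X$.

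Let $P$ be the set of strictly increasing sequences in $C$ of length at most $2l$. For
$$p=(a_0,b_0,\dots,a_{l-1},b_{l-1})\in P,$$
choose $W(p)\in\mathcal W$ containing the box with these endpoints. We extend $W(\cdot)$ to a partial function on $P$ by downward recursion on length. If $|q|<2l$ and some member of $\mathcal W$ equals $W(q^\frown\alpha)$ for uncountably many $\alpha$, let $W(q)$ be one such member. Otherwise leave $W(q)$ undefined.

We claim that $W(\emptyset)$ is undefined. If it were defined, there would be sequences $p$ of length $2l$, with arbitrarily large first term $a_0$, such that $W(p)=W(\emptyset)$. The box of $p$ contains a point $x$ with $x_0=a_0$. So $W(\emptyset)$ would lie in no $O_\alpha$, contrary to the hypothesis.

For $q\in P$ with $|q|<2l$ and $\beta<\omega_1$, define $h(q,\beta)<\omega_1$ as follows.

1) If $W(q)$ is defined, let $h(q,\beta)$ be an ordinal $\alpha>\beta$ with $q^\frown\alpha\in P$ and $W(q^\frown\alpha)=W(q)$.

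2) If $W(q)$ is undefined but $W(q^\frown\beta)$ is defined, let $h(q,\beta)$ be the supremum of the countable set $\{\alpha:W(q^\frown\alpha)=W(q^\frown\beta)\}$.

3) In all other cases, let $h(q,\beta)=0$.

Let $D$ be the club of limit ordinals $\delta$ which are closed under $h$ and satisfy $\sup(C\cap\delta)=\delta$.

Fix $y\in X$ with all its terms in $D$. Define intervals of ordinals by
$$I_0=[0,y_0),\qquad I_{2j+1}=I_{2j+2}=(y_j,y_{j+1})\quad(j\in\omega).$$
Call $q\in P$ *adapted* if $q_k\in I_k$ for all $k<|q|$. For an adapted $q$ with $|q|<2l$, let $\delta(q)\in D$ be the right endpoint of $I_{|q|}$. All terms of $q$ are below $\delta(q)$, and $q^\frown\alpha$ is adapted for all sufficiently large $\alpha\in C\cap\delta(q)$.

Next we show that
$$y\in W(q)\quad\text{whenever $q$ is adapted and $W(q)$ is defined.}\tag{$**$}$$
If $|q|=2l$, then the endpoints given by $q$ satisfy $a_j<y_j<b_j$ for all $j<l$. So $y$ lies in the box of $q$. If $|q|<2l$, take a sufficiently large $\beta<\delta(q)$ and put $\alpha=h(q,\beta)$. Then $\beta<\alpha<\delta(q)$, the sequence $q^\frown\alpha$ is adapted, and $W(q^\frown\alpha)=W(q)$. Thus $(**)$ follows by downward induction on length.

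Finally, choose an adapted $q$ of greatest length for which $W(q)$ is undefined. Such a sequence exists because $W(\emptyset)$ is undefined, and it satisfies $|q|<2l$. For all sufficiently large $\beta\in C\cap\delta(q)$, the set $W(q^\frown\beta)$ is defined, by the choice of $q$, and it contains $y$, by $(**)$. The same set can occur as $W(q^\frown\alpha)$ only for
$$\alpha\le h(q,\beta)<\delta(q).$$
Since $C\cap\delta(q)$ is cofinal in $\delta(q)$, infinitely many different sets occur. Hence $y$ has infinite order in $\mathcal W$. □

**Theorem 7.2:** *The space $X$ is not weakly submetacompact.*

**Proof.** Let $\bigcup_{n\in\omega}\mathcal W_n$ be an open refinement of $\mathcal O$. For each $n$, let $D_n$ be the club given by Lemma 7.1 for $\mathcal W_n$. Choose $y\in X$ with all its terms in $\bigcap_nD_n$. Then $y$ has finite positive order in none of the families $\mathcal W_n$. □

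A cushioned refinement is in particular σ-cushioned. Combining Proposition 3.1 with Theorems 6.2 and 7.2, we obtain:

**Corollary 7.3:** *Both of Katuta's problems have negative answers, even for zero-dimensional Čech-complete spaces of weight $\aleph_1$ with a point-countable base.*

## 8. Additional remarks: Local compactness, point-countability and normality.

Čech-completeness cannot be improved to local compactness in a counterexample to the first problem. We include a short proof, based on the "sticky sets" of Fleissner and Stanley [6]. The locally compact case is closely related to Gruenhage's game characterization of metacompactness [7], and we do not claim it as new.

**Proposition 8.1:** *If the cover of a space $Y$ by all its compact subsets has a cushioned refinement, then $Y$ is metacompact. In particular, a locally compact Hausdorff space is metacompact if each of its directed open covers has a cushioned refinement.*

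**Proof.** Lemma 2.1 gives a neighbourhood assignment $V$ and compact sets $K(y)\supset V^{-1}(y)$. Given an open cover, we may shrink $V$ so that each $V(w)$ lies in a member of it. Write $V(E)=\bigcup_{w\in E}V(w)$. It suffices to find a closed discrete set $E$ with $V(E)=Y$. Indeed, each $E\cap K(y)$ is then finite, so $\{V(w):w\in E\}$ is point-finite.

Call $E$ *sticky* if it is closed discrete and $V^{-1}(y)\subset V(E)$ for all $y\in E$. Write $E\preceq E'$ if $E'\cap V(E)=E$.

Let $E^*$ be the union of a $\preceq$-chain of closed discrete sets $E_i$, and suppose that $V^{-1}(y)\subset V(E^*)$ for all $y\in E^*$. Every point of $\overline{E^*}$ then lies in some open set $V(E_i)$, and this set meets $E^*$ only in $E_i$. So $E^*$ is sticky, and $E_i\preceq E^*$ for all $i$. In particular, Zorn's lemma gives a maximal sticky set $E$.

Suppose that $z\notin V(E)$, and put $E_0=E\cup\{z\}$. Given $E_n$ with $E_n\setminus E$ finite, the set
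$$Z_n=\bigcup\{K(y):y\in E_n\setminus E\}\setminus V(E_n)$$
is compact. Choose a finite $F_n\subset Z_n$ with $Z_n\subset V(F_n)$, and let $E_{n+1}=E_n\cup F_n$. By the preceding paragraph, $\bigcup_nE_n$ is a sticky set properly extending $E$, a contradiction.

For the second assertion, use the directed cover by open sets with compact closure. □

The point-countability in our example is forced by its weight. Suppose that every directed open cover of $Y$ has a cushioned refinement, and let $\{U_\alpha:\alpha<\omega_1\}$ be an open cover of $Y$. Apply Lemma 2.1 to the sets $\bigcup_{\beta\le\alpha}U_\beta$ to obtain $V$. Let $\rho(w)$ be the least $\alpha$ with $w\in U_\alpha$. Since $\rho$ is bounded on each $V^{-1}(y)$, the sets
$$U_\alpha\cap\bigcup\{V(w):\rho(w)=\alpha\},\qquad\alpha<\omega_1,$$
form a point-countable open refinement. Thus every such space of Lindelöf number at most $\aleph_1$ is meta-Lindelöf. We do not know whether this holds without the cardinal restriction.

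Finally, $X$ is not normal. The sets
$$H_0=\{x\in X:x_1=x_0+1\},\qquad H_1=\{x\in X:x_1\text{ is a limit ordinal}\}$$
are closed and disjoint. Let $G\supset H_0$ be open. For a countable limit ordinal $\alpha$, the countably many open sets
$$\{t\in X:t_0>\alpha+1,\ (\gamma,\alpha+1)^\frown t\in G\},\qquad\gamma<\alpha,$$
cover $\{t\in X:t_0>\alpha+1\}$. Apply Lemma 4.1 to each of them separately. They cannot all satisfy (i), so one of them, with index $\gamma(\alpha)<\alpha$, contains every increasing sequence from some club $C_\alpha$.

By the pressing-down lemma, there are limit ordinals $\alpha_0<\alpha_1<\cdots$ with a common value $\gamma(\alpha_k)=\gamma$. Let $\delta=\sup_k\alpha_k$, and choose $t\in X$ with all its terms in $\bigcap_kC_{\alpha_k}$ and above $\delta$. The points $(\gamma,\alpha_k+1)^\frown t$ of $G$ converge to $(\gamma,\delta)^\frown t\in H_1$. Hence $\overline G$ meets $H_1$. The restriction of Katuta's problems to normal spaces is therefore not decided by our example.
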